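\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Problem}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\wei}{\mathsf{w}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Solve}{\mathsf{Solve}}

\title{A short proof of the QPTAS for MWIS\\
in graphs with few independent long holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Czyżewska, Masařík, Pilipczuk, and Rzążewski proved that
\textsc{Max Weight Independent Set} has a quasipolynomial-time approximation
scheme (QPTAS) in $sC_t$-induced-minor-free graphs.
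We give a short, self-contained proof of their theorem.
The algorithm is a deterministic recursion with two rules: branch on a vertex
whose neighborhood meets many short paths or, if there is no such vertex, cut out
a ball around a heaviest vertex.

The proof works for every excluded induced minor. It therefore also yields a
recent result of Bonnet and Chang, without separator theorems, flows, or linear
programming.
\end{abstract}

\section{Introduction}\label{sec:intro}

The input of \textsc{Max Weight Independent Set} (MWIS) is a graph with
nonnegative vertex weights, and the goal is a heaviest set of pairwise nonadjacent
vertices. In general graphs even crude approximation is intractable~\cite{Hastad},
so one looks for forbidden substructures that make the problem easier.

Induced minors have proved a fruitful choice. An \emph{induced minor model} of $H$
in $G$ is a family of disjoint, nonempty, connected vertex sets of $G$, indexed by
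$V(H)$, in which two sets are joined by an edge exactly when their indices are
adjacent in $H$. Graphs with no such model are \emph{$H$-induced-minor-free}.
In these graphs MWIS has an exact quasipolynomial-time algorithm if $H$ is a
path~\cite{GL,PPR} or a cycle~\cite{GLPPR}.
Gartland and Lokshtanov~\cite{Gartland} conjectured that polynomial time suffices
for every planar $H$, but the problem has turned out to be \textsf{NP}-hard when
$H$ is the $5\times5$ grid~\cite{BChard}.

This note concerns the main theorem of Bonnet, Czyżewska, Masařík, Pilipczuk, and
Rzążewski~\cite{BCMPR}, in which $H$ is the disjoint union $sC_t$ of $s$ cycles on
$t$ vertices.

\begin{theorem}[\cite{BCMPR}]\label{thm:holes}
Fix positive integers $s,t$ and a real $\varepsilon\in(0,1)$. In any
vertex-weighted graph one can find, in quasipolynomial time, either an induced
minor model of $sC_t$ or an independent set whose weight is at least
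$1-\varepsilon$ times the optimum.
\end{theorem}

We know of three routes to such an approximation scheme.
The original proof guesses away the vertices whose neighborhoods carry much of the
optimum~\cite{CPPT}, studies how BFS layers attach to a shortest long hole, and
uses the algorithm of~\cite{GLPPR} as its base case.
Czyżewska, Masařík, Pilipczuk, Reinald, and Rzążewski~\cite{CMPRR} prove induced
Erd\H{o}s--P\'osa theorems by ear decompositions, derive balanced separators
dominated by few vertices, and apply a known scheme for graphs with such
separators.
Finally, Bonnet and Chang~\cite{BC} give a QPTAS for all hereditary classes with
strongly edge-sublinear separators. They use the Leighton--Rao flow--cut theorem,
conditioning in a Sherali--Adams-type relaxation, and the ellipsoid method.
By the separator theorem of Korhonen and Lokshtanov~\cite{KL}, their result covers
$H$-induced-minor-free graphs for every $H$.

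We give a direct proof that invokes none of these results. As it makes no use of
the shape of the excluded graph, we present it for arbitrary $H$.
Theorem~\ref{thm:holes} is the case $H=sC_t$.

\begin{theorem}\label{thm:main}
For every graph $H$ there is a deterministic algorithm that takes an $n$-vertex
weighted graph $G$ and $\varepsilon\in(0,1)$, runs in time
$n^{\Oh_H(\varepsilon^{-2}\log^6 n)}$, and outputs
\begin{itemize}
\item an induced minor model of $H$ in $G$, or
\item an independent set of $G$ whose weight is at least $1-\varepsilon$ times the
optimum.
\end{itemize}
\end{theorem}

The idea is the following. Suppose that a ball of polylogarithmic radius contains
more than half of the vertices. Two random short paths between its vertices must
often touch, since otherwise such paths would assemble into a model of $H$. Hence
one neighborhood meets many short paths, and branching on its center makes
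progress. If instead every such ball contains at most half of the vertices, then
we can afford to solve balls recursively, and we cut one out at a radius where the
weight of the solution barely grows.

Each ingredient has a precedent.
Branching against a potential that adds up, over pairs of endpoints, the logarithm
of a number of paths is the method of Pilipczuk, Pilipczuk, and
Rzążewski~\cite{PPR} for $P_t$-free graphs, which builds on~\cite{GL}.
Assembling an induced minor from random paths is due to Korhonen and
Lokshtanov~\cite{KL}, who draw the paths from a concurrent flow; Bonnet and
Chang~\cite{BC} sample in the same way.
Growing a ball around a heaviest vertex comes from Nieberg, Hurink, and
Kern~\cite{NHK}; see also~\cite{GKM} for ball growing in general graphs.
Our contribution is the observation that branching applies whenever the balls are
too large to recurse on, so that nothing else is needed.

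The algorithm of~\cite{BCMPR} runs in time
$n^{\Oh_{s,t}(\varepsilon^{-3}\log^5 n)}$. A small modification, which is not
needed for Theorem~\ref{thm:holes}, brings ours below this bound.

\begin{theorem}\label{thm:fast}
Theorem~\ref{thm:main} holds with running time
$n^{\Oh_H(\varepsilon^{-2}\log^4 n\,(\log\log n)^2)}$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and $|F|$ is the number of vertices of a graph $F$.
We write $\wei(X)$ for the total weight of a vertex set $X$, and $\alpha(F)$ for
the maximum weight of an independent set in $F$. As in~\cite{BCMPR}, an operation
on weights has unit cost.

The set $N[v]$ consists of $v$ and its neighbors. The \emph{ball} of radius $r$
around $v$ consists of the vertices at distance at most $r$ from $v$.
Paths need not be induced and may have just one vertex.
Two vertex sets, or paths, \emph{touch} if they intersect or are joined by an edge.

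Let $H$ have no isolated vertices, and let $H'$ arise from $H$ by replacing every
edge with a three-edge path. A \emph{routing} of $H'$ in $G$ assigns a vertex
$x_a\in V(G)$ to every $a\in V(H')$, not necessarily injectively, and an
$x_a$--$x_b$ path of $G$ to every $ab\in E(H')$. The routing is \emph{clean} if the
paths of two vertex-disjoint edges never touch. Clean routings are the induced
almost-embeddings of~\cite{KL}, and the next observation also comes from there.

\begin{lemma}\label{lem:model}
A clean routing of $H'$ in $G$ can be turned, in polynomial time, into an induced
minor model of $H$ in $G$.
\end{lemma}
\begin{proof}
For $u\in V(H)$, let $T_u$ be the union of the paths of the edges of $H'$ incident
with $u$. It is connected, as all these paths contain $x_u$.
For $uv\in E(H)$, let $M_{uv}$ be the path of the middle one of the three edges
replacing $uv$; it intersects $T_u$ and $T_v$.
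As the routing is clean, no two sets $T_u$ touch, no two paths $M_{uv}$ touch, and
$M_{uv}$ touches no $T_z$ with $z\notin\{u,v\}$.

In each $M_{uv}$ take a shortest subpath from $T_u$ to $T_v$. Its interior is
nonempty, avoids $T_u\cup T_v$, and has a neighbor in both sets. Add each such
interior to one of its two sets. The enlarged sets are disjoint and connected, and
those of $u$ and $v$ are joined by an edge exactly when $uv\in E(H)$.
\end{proof}

\section{QPTAS for MWIS: Proof of Theorem~\ref{thm:main}}\label{sec:main}

We may assume that $H$ is nonempty and has no isolated vertices: give each
isolated vertex a new neighbor, and drop the extra sets from any model found.
Let $m\coloneqq|E(H')|$. We may also assume $n\geq\max(4,1/\varepsilon)$, since
otherwise exhaustive search is fast enough. Put
\[
\beta\coloneqq\frac1{\lceil\varepsilon^{-1}\log n\rceil},\qquad
R\coloneqq\lceil\beta^{-1}\log n\rceil,\qquad
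L\coloneqq2R+1,\qquad
\delta\coloneqq\frac1{4m^2L^2\lceil\log n\rceil}.
\]
A path is \emph{short} if it has at most $L$ vertices.

\paragraph{Strategy.}
We first inspect all routings of $H'$ in $G$ by short paths; there are at most
$n^{mL}$ of them. If one is clean, Lemma~\ref{lem:model} gives a model of $H$ and
we stop. So assume from now on that none is clean. The same is then true in every
induced subgraph $F$ of $G$.

Let $p_F(x,y)$ be the number of short $x$--$y$ paths in $F$, and define
\[
\Phi(F)\coloneqq\sum_{(x,y)\in V(F)^2}\ \sum_{i=1}^{p_F(x,y)}\frac1i .
\]
Deleting vertices cannot increase $\Phi$. Since $p_F(x,x)=1$ and
$p_F(x,y)\leq n^{L-1}$, we have
\begin{equation}\label{eq:range}
|F|\leq\Phi(F)\leq|F|^2L\log n .
\end{equation}
Call $v\in V(F)$ \emph{good} if $\Phi(F-N[v])\leq(1-\delta)\Phi(F)$.
The algorithm rests on one claim, which we prove at the end of the section.

\begin{claim}\label{clm:good}
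If some ball of radius $R$ in $F$ has more than $|F|/2$ vertices, then $F$ has a
good vertex.
\end{claim}

We output $\Solve(G)$. The call $\Solve(F)$ returns $\varnothing$ if $F$ has no
vertices, and otherwise applies one of two rules.
\begin{description}
\item[Branch.] If $F$ has a good vertex $v$, return the heavier of $\Solve(F-v)$
and $\{v\}\cup\Solve(F-N[v])$.
\item[Cut.] Otherwise, let $c$ be a heaviest vertex of $F$, and let $B_i$ be the
ball of radius $i$ around $c$ in $F$. Put $I_0\coloneqq\{c\}$ and
$I_i\coloneqq\Solve(F[B_i])$ for $1\leq i\leq R$. Choose $0\leq r<R$ with
\begin{equation}\label{eq:stop}
\wei(I_{r+1})\leq2^\beta\,\wei(I_r),
\end{equation}
compute $J\coloneqq\Solve(F-B_{r+1})$, and return $I_r\cup J$.
\end{description}
Such an $r$ exists, as otherwise
$\wei(I_R)>2^{\beta R}\,\wei(c)\geq n\,\wei(c)$, contrary to the choice of $c$.
By Claim~\ref{clm:good}, whenever we cut, each of $B_0,\dots,B_R$ has at most
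$|F|/2$ vertices.

\paragraph{Complexity analysis.}
Every subcall has fewer vertices than its parent, so the recursion has depth at
most $n$. Call the subcalls on $F-N[v]$ and on $F[B_i]$ \emph{fast}. A call has at
most $R$ fast subcalls and at most one other subcall.
The product $|F|\cdot\Phi(F)$ never increases, and a fast subcall multiplies it by
at most $\max(1-\delta,\frac12)=1-\delta$. By~\eqref{eq:range}, it lies between $1$
and $n^3L\log n$ as long as $F$ is nonempty. So every branch of the recursion has
at most $k=\Oh(\delta^{-1}\log n)$ fast subcalls.

A node of the recursion tree is determined by its depth and by the positions and
choices of the fast subcalls leading to it. Hence there are at most
$(n+1)(nR+1)^k$ nodes. Each takes time $n^{\Oh(L)}$, as $\Phi$ can be computed by
listing the short paths. Including the initial search, the total time is
\begin{equation}\label{eq:time}
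n^{\Oh(m^2R^2\log^2n)},
\end{equation}
which is the required bound because $R=\Oh(\varepsilon^{-1}\log^2n)$.

\paragraph{Correctness and approximation guarantee.}
Both rules return independent sets; for cutting, note that all neighbors of $I_r$
in $F$ lie in $B_{r+1}$. We show by induction on $|F|$ that
\begin{equation}\label{eq:apx}
\alpha(F)\leq|F|^\beta\,\wei(\Solve(F)).
\end{equation}
This is trivial for the empty graph. Branching preserves it, because $\alpha(F)$ is
the larger of $\alpha(F-v)$ and $\wei(v)+\alpha(F-N[v])$.
When we cut, the induction hypothesis and~\eqref{eq:stop} give
\begin{align*}
\alpha(F)&\leq\alpha(F[B_{r+1}])+\alpha(F-B_{r+1})\\
&\leq(|F|/2)^\beta\,\wei(I_{r+1})+|F|^\beta\,\wei(J)
\leq|F|^\beta\bigl(\wei(I_r)+\wei(J)\bigr).
\end{align*}
Thus the output has weight at least
$n^{-\beta}\alpha(G)\geq2^{-\varepsilon}\alpha(G)\geq(1-\varepsilon)\alpha(G)$.

\paragraph{Proof of Claim~\ref{clm:good}.}
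Let $B$ be the ball. Any two of its vertices are joined by a short path of $F$.
Draw a random path $P$ by choosing $(x,y)\in B^2$ uniformly, and then a short
$x$--$y$ path of $F$ uniformly. Let $v\in V(F)$ maximize the probability that $P$
intersects $N[v]$, and let $\rho$ be this probability. We show that $v$ is good.

Choose the vertices $x_a\in B$, for $a\in V(H')$, uniformly and independently.
Then, independently for each $ab\in E(H')$, choose a short $x_a$--$x_b$ path of $F$
uniformly. The paths $Q,Q'$ of two vertex-disjoint edges are independent copies of
$P$. They touch only if $Q'$ intersects $N[u]$ for one of the at most $L$ vertices
$u$ of $Q$, which has probability at most $L\rho$.
But this routing is never clean, so the union bound over pairs of edges gives
$m^2L\rho\geq1$.

Let $d(x,y)$ be the number of short $x$--$y$ paths of $F$ that intersect $N[v]$.
Deleting $N[v]$ removes $d(x,y)$ terms from the inner sum of $\Phi(F)$ for the pair
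$(x,y)$, and each term is at least $1/p_F(x,y)$. Using~\eqref{eq:range} in the last
step, we get
\[
\Phi(F)-\Phi(F-N[v])\geq\sum_{(x,y)\in B^2}\frac{d(x,y)}{p_F(x,y)}
=|B|^2\rho\geq\frac{|F|^2}{4m^2L}\geq\delta\,\Phi(F).
\]
This proves Claim~\ref{clm:good}, and with it Theorems~\ref{thm:main}
and~\ref{thm:holes}.\qed

\section{Smaller balls: Proof of Theorem~\ref{thm:fast}}\label{sec:fast}

We reduce $R$ by allowing light balls a larger relative loss, in the manner of
Seymour's region growing~\cite{Seymour}.
Keep the assumptions on $H$ and $n$, and let $W$ be the largest weight; we may
assume $W>0$. Delete the vertices of weight below $W/n^3$. This lowers the optimum
by at most $W/n^2\leq\frac\varepsilon2\alpha(G)$. Rescale the remaining weights to
lie in $[1,n^3]$, where $n$ is still the original number of vertices. Put
\[
\beta\coloneqq\frac1{\lceil10\varepsilon^{-1}\log n\rceil},\qquad
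R\coloneqq\lceil\beta^{-1}\log\log(2n)\rceil,
\]
and define $L$ and $\delta$ from $R$ as before. We run the same algorithm with two
changes to the cutting rule. It returns the heavier of $I_R$ and $I_r\cup J$, and
condition~\eqref{eq:stop} becomes
\begin{equation}\label{eq:stop2}
\wei(I_{r+1})^{1+\beta}\leq\bigl(2\wei(I_R)\bigr)^\beta\,\wei(I_r).
\end{equation}

To see that such an $r$ exists, note that $\Solve$ returns a set of positive weight
on every nonempty graph, and let $z_i\coloneqq\log(2\wei(I_R)/\wei(I_i))$.
Then $z_R=1$ and $z_0\leq\log(2n)\leq2^{\beta R}\leq(1+\beta)^R$.
Hence $z_r\leq(1+\beta)z_{r+1}$ for some $0\leq r<R$, which is~\eqref{eq:stop2}.
The proofs of Claim~\ref{clm:good} and of~\eqref{eq:time} are unchanged, and
$R=\Oh(\varepsilon^{-1}\log n\log\log n)$ gives the stated running time.

In place of~\eqref{eq:apx}, we show by induction that $S\coloneqq\Solve(F)$
satisfies $\alpha(F)\leq|F|^\beta\,\wei(S)^{1+\beta}$.
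Branching preserves this, since $\wei(v)\geq1$ implies
$\wei(v)+a^{1+\beta}\leq(\wei(v)+a)^{1+\beta}$ for all $a\geq0$.
When we cut, \eqref{eq:stop2} gives
\begin{align*}
\alpha(F)&\leq(|F|/2)^\beta\,\wei(I_{r+1})^{1+\beta}+|F|^\beta\,\wei(J)^{1+\beta}\\
&\leq|F|^\beta\bigl(\wei(I_R)^\beta\,\wei(I_r)+\wei(J)^\beta\,\wei(J)\bigr)
\leq|F|^\beta\,\wei(S)^{1+\beta},
\end{align*}
because both $\wei(I_R)$ and $\wei(I_r)+\wei(J)$ are at most $\wei(S)$.
At the root, $(|F|\,\wei(S))^\beta\leq n^{5\beta}\leq2^{\varepsilon/2}$.
So the overall approximation ratio is at least
$2^{-\varepsilon/2}(1-\varepsilon/2)\geq1-\varepsilon$.\qed

\section{Conclusion}

In~\cite[Section~4]{BCMPR}, the QPTAS for large induced subgraphs of bounded
treewidth with a hereditary $\mathsf{CMSO}_2$ property is derived from the statement
of Theorem~\ref{thm:holes}, so the present proof can be used there too.

Only the cutting rule loses weight. For general $H$ some loss is unavoidable, unless
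all of \textsf{NP} can be solved in quasipolynomial time~\cite{BChard}. An answer to
the following question will therefore have to use the shape of the excluded graph.

\begin{problem}[\cite{BCMPR}]
Does MWIS have an exact quasipolynomial-time algorithm in
$sC_t$-induced-minor-free graphs, for all fixed $s$ and $t$?
\end{problem}

Our method also falls short of polynomial time, which Bonnet and Hickingbotham
conjecture to be achievable in the unweighted case (see~\cite{BC}).

\begin{problem}
Does MWIS have a polynomial-time approximation scheme in $H$-induced-minor-free
graphs, at least for $H=sC_t$?
\end{problem}

\end{document}
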